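\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\HR}{\mathbb H^2\times\mathbb R}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rea}{\operatorname{Re}}

\begin{document}
\title[Minimal surfaces with vertical planar ends]{Embedded minimal surfaces
with vertical planar ends in $\HR$ on every compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Riemann surface, punctured at a suitable finite
set, is conformal to a complete embedded minimal surface in $\HR$ all of whose
ends are asymptotic to vertical planes. The punctures may include any given
points, and their number $k$ may be any sufficiently large integer. In genus
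$g$ the total curvature is $-4\pi(g+k-1)$, the least in absolute value that the
topology allows. For every $k\ge4$ we also construct such a surface of genus
zero with no symmetry. This answers a question of Mart\'{\i}n, Mazzeo and
Rodr\'{\i}guez.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Complete minimal surfaces of finite total curvature in $\HR$ have
been much studied since the work of Hauswirth and Rosenberg \cite{hr}. Such a
surface is conformal to a compact Riemann surface of some genus $g$ with
$k\geq1$ punctures. Its total curvature is at most $-4\pi(g+k-1)$, with
equality exactly when every end is asymptotic to a vertical plane (see
\cite{hr,hnst,hmr}). Besides the vertical plane, equality is known to hold for
the following surfaces: the embedded horizontal catenoids and $k$-noids of genus
zero, due to Pyo \cite{p} and to Morabito and Rodr\'{\i}guez \cite{mr}; the
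embedded surfaces of genus $g$ with $k\ge k_0(g)$ ends, due to Mart\'{\i}n,
Mazzeo and Rodr\'{\i}guez \cite{mmr}; the Alexandrov embedded $k$-noids of genus
one, due to Castro-Infantes and Manzano \cite{cm}. A recent list of examples is
given in \cite{cir}.

All these surfaces have a horizontal plane of symmetry. Their conformal types
are therefore special: the compactification has an anticonformal involution
which fixes every puncture. The same restriction appears in the recent work of
Li, Liu and Xu \cite{llx} on harmonic maps to $\HH$. Hauswirth, Menezes and
Rodr\'{\i}guez \cite{hmr} proved that the symmetry is forced when the surface is
embedded and the asymptotic planes lie over sides of one convex ideal polygon.
In \cite{mmr} it is asked whether a surface of finite total curvature with
vertical planar ends can fail to have a horizontal plane of symmetry.

In this paper we show that it can, and that there is no restriction at all on
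the compactification. Let $X$ be any compact Riemann surface of genus $g$ and
let $E\subset X$ be finite. For every sufficiently large $k$ we find a set
$P\supset E$ of $k$ points and a complete embedded minimal surface, conformal to
$X\setminus P$, with $k$ vertical planar ends and total curvature
$-4\pi(g+k-1)$ (Theorem \ref{main}). This extends the existence theorem of
\cite{p} from the sphere, and that of \cite{mmr} from special conformal
structures, to every compact Riemann surface. For every $k\ge4$ we also obtain a
surface with the topology and total curvature of Pyo's $k$-noid whose symmetry
group is trivial (Theorem \ref{asym}).

The gluing of horizontal catenoids placed far apart was introduced in
\cite{mmr}, and we use the nondegeneracy theorem proved there. In that work the
horizontal symmetry removes the obstruction caused by vertical translations.
Without the symmetry, the exponentially small vertical forces between the pieces
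have to be balanced. Balancing conditions go back to Kapouleas \cite{k}, and
Traizet \cite{t} used them to find a minimal surface without symmetry in $\R^3$.
Our use of long chains of signed pieces is inspired by the work of Ao, Musso,
Pacard and Wei \cite{ampw} on semilinear equations. Runge's theorem is a familiar
tool for prescribing the conformal type of minimal surfaces in $\R^3$ (see
\cite{al}). We combine it with a $\bar\partial$ argument of H\"ormander and
Wermer \cite{hw}.

We first represent $X$ by Euclidean planes glued along vertical slits. After a
large rescaling, each plane becomes a vertical plane in $\HR$ and each tip of a
slit becomes a Scherk graph. The forces between these Scherk graphs need not
balance. We therefore draw a closed equilateral polygon through all the tips and
attach a horizontal catenoid at each of its other vertices. If the catenoids are
placed on suitable sides of the surface, a force circulates around the polygon
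and dominates all the other forces. Small changes of the side lengths then
balance every piece.

\section{Preliminaries}

\noindent We write $t$ for the height function of $\HR$. On an oriented surface
with unit normal $N$ we put $\nu=\langle N,\partial_t\rangle$, and we normalize
the mean curvature by $\Delta t=H\nu$. The normal graph of a small function $V$
has mean curvature $H+LV+O(V^2)$, where $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$.
Here and below, pointwise estimates include the derivatives that occur. On a
vertical plane with Euclidean coordinates $(x,t)$ we have $L=\Delta-1$.

The \emph{flux} through a closed curve with conormal $n$ is $\oint\partial_nt$.
The flux through the boundary of a compact domain equals $\int H\nu$. The normal
graph of $V$ over a vertical plane has area element
$\big((1+V_t^2)\cosh^2V+V_x^2\big)^{1/2}$. Hence its flux through a closed curve
is $\oint\big(\Q(V,V)+O(V^4)\big)$, where $\Q$ is the symmetric bilinear form
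with
\begin{equation}\label{Q}
\Q(V,V)=\tfrac12\big(|\nabla V|^2+V^2\big)n_t-V_t\,\partial_nV .
\end{equation}
In this formula $n$ is the Euclidean normal of the curve and $n_t$ is its
vertical component. For a compact flat domain $D$,
\begin{equation}\label{divQ}
\oint_{\partial D}\Q(V,V)=-\int_DV_t\,(\Delta-1)V .
\end{equation}

Our first building block comes from the harmonic diffeomorphism with Hopf
differential $z^2dz^2$. Its symmetries follow from the uniqueness theorem of
\cite{wa}.

\begin{thm}\label{scherk}(Scherk graph, \cite{wa,httw}; see also \cite{cr,hr})\\
Let $S_*$ be the double cover of the plane of $w=x+it$ branched at $0$. There is
an orientation preserving diffeomorphism $\varphi_*$ of $S_*$ onto the interior
of a regular ideal quadrilateral in $\HH$, equivariant under the symmetry of
order four, such that $(\varphi_*,t)$ is a conformal minimal embedding. There are
an orthonormal frame $e_1,e_2$ and a function $\omega>0$ of $r=|w|$ such that
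$\nu=\tanh\omega$, $\Delta\omega=\sinh\omega\cosh\omega$ and
\begin{equation}\label{frame}
d\varphi_*=\cosh\omega\,e_1\,dx+\sinh\omega\,e_2\,dt,\qquad
\langle\nabla e_1,e_2\rangle=\omega_x\,dt-\omega_t\,dx .
\end{equation}
\end{thm}

The radial equation for $\omega$ gives, as $r\to\infty$,
\begin{equation}\label{om}
\omega=(c+o(1))\,r^{-1/2}e^{-r}\quad(c>0),\qquad \omega'=-(1+o(1))\,\omega .
\end{equation}
The four vertical rays from $0$ cut $S_*$ into four half-planes. Integrate
\eqref{frame} in $t$ on the two half-planes adjacent to an upward ray. We find a
unit speed geodesic $\gamma(x)$ such that
\begin{equation}\label{side}
\varphi_*(x,t)=\gamma(x)+O\big(e^{-\max(|x|,t)/2}\big)
\quad\text{for }\max(|x|,t)\ge1 .
\end{equation}
This geodesic is a side of the quadrilateral, and we call it an \emph{upper
side}. The downward rays give the two \emph{lower sides} in the same way. Each
half-plane corresponds to the ideal vertex shared by its upper and lower side.

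\begin{thm}\label{cat}(Horizontal catenoid, \cite{p,mr}; Section 2 and
Theorem 1.2 of \cite{mmr})\\
There is a properly embedded minimal annulus $K$, asymptotic to two vertical
planes at positive distance from each other, with the following properties.
\begin{itemize}
\item[(1)] $K$ is symmetric about a horizontal plane, and $\nu\neq0$ off this
plane.
\item[(2)] Each end is the normal graph, on the side facing the other plane, of
a function $u=A(\theta)r^{-1/2}e^{-r}+O(r^{-3/2}e^{-r})$. Here $(r,\theta)$ are
polar coordinates on the asymptotic plane and $A$ is smooth and positive.
\item[(3)] $K$ has no nonzero decaying Jacobi field which is even with respect
to the horizontal plane.
\end{itemize}
\end{thm}

We fix one such catenoid. Its ends have zero flux by (2), and elliptic estimates
give
\begin{equation}\label{du}
\nabla u=-u\,(\partial_r+o(1))\quad\text{as }r\to\infty .
\end{equation}

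\begin{lem}\label{ker}
On the Scherk graph and on $K$, every bounded Jacobi field is a multiple of
$\nu$.
\end{lem}

\begin{proof}
The potential of $L$ tends to $-1$ at infinity, so a bounded Jacobi field decays
exponentially by the maximum principle. On the Scherk graph $\nu$ is a positive
square integrable Jacobi field. Hence $0$ is the bottom of the spectrum and is a
simple eigenvalue. On $K$ the even part of a bounded Jacobi field vanishes by
Theorem \ref{cat}. The odd part is a multiple of $\nu$ by the preceding argument,
applied to the upper half with the Dirichlet condition.
\end{proof}

We also need to know that surgery in small disks has little effect on the
conformal type.

\begin{lem}\label{disk}
Let $Y$ be a compact Riemann surface with marked points. Take disjoint coordinate
disks $\{|z|\le1\}$, each containing no marked point except possibly its center.
Replace each subdisk $\{|z|\le\kappa\}$ by an arbitrary disk, carrying one marked
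point if the center was marked. Then the Teichm\"uller distance from $Y$ to the
new surface is bounded by a function of $\kappa$ which tends to $0$ with
$\kappa$.
\end{lem}

\begin{proof}
Map the union of the annulus $\{\kappa<|z|\le1\}$ and the new disk conformally
onto the unit disk. Send a point of the new disk, the marked one if there is one,
to $0$. By reflection this map extends univalently to
$\{\kappa<|z|<1/\kappa\}$, where it omits $0$ and $\infty$ and preserves the unit
circle. By normal families it is close to a rotation on $\{1/2\le|z|\le1\}$ when
$\kappa$ is small. Interpolating between the two maps on this annulus gives a
homeomorphism with dilatation close to $1$.
\end{proof}

\section{Complete embedded minimal surfaces without symmetry}

\noindent Let $w=x+it$ be a nonconstant meromorphic function with simple critical
points on a compact Riemann surface $Y$. Let $S$ be the complement of the poles,
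with the flat metric $|dw|^2$. A \emph{cluster} is a component of a set
$\{x=\mathrm{const}\}\subset S$ which contains a critical point. The complement
of the clusters has finitely many components, which we call \emph{strips}. Each
is mapped by $w$ bijectively onto a vertical strip, a half-plane or the whole
plane. The \emph{dual graph} has a vertex for each cluster and an edge for each
strip, whose length is the width of the strip.

We call $(Y,w)$ a \emph{slit surface} if the dual graph is a tree, and every
cluster covers its vertical line twice and contains an even number of critical
points. Such a cluster has two strips on its left and two on its right. At a
noncritical height they are joined in two pairs, and the pairing switches at each
critical point. So the pairing is the same at very large and very small heights.
A maximal chain of strips joined by this pairing is a \emph{sheet}. All poles of
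$w$ are simple, and there is one for each sheet. We give the critical points of
each cluster the signs $\sigma=+1,-1,+1,\dots$ in order of increasing height.

Let $\rho>0$ be less than $1/100$ of the width of every strip and of the height
difference of any two critical points in one cluster. Consider a closed polygon
in $S$ with straight sides, with vertices $y_1,\dots,y_m$ ($m\ge3$, indices
modulo $m$) and signs $\varepsilon_i=\pm1$. The vertices which are not critical
points are called \emph{necks}. Put
\[
\delta_i=\begin{cases}
+1&\text{if $y_i$ is a critical point},\\
-1&\text{if $y_{i+1}$ is a critical point},\\
\operatorname{sign}\big(t(y_{i+1})-t(y_i)\big)&\text{if both are necks}.
\end{cases}
\]
We say that the polygon is \emph{balanced} if the following conditions hold.
\begin{itemize}
\item[(P1)] All sides have length $\rho$, and nonconsecutive vertices are at
distance greater than $1.3\rho$.
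\item[(P2)] Every critical point is a vertex $y_i$, and
$\varepsilon_i=\sigma(y_i)$ there.
\item[(P3)] No side is horizontal, and the values of $x$ at the necks and on the
clusters are pairwise different.
\item[(P4)] $\varepsilon_i\varepsilon_{i+1}\delta_i=1$ for all $i$.
\end{itemize}

Fix a slit surface with a balanced polygon. Let $\lambda$ be large and put
$R=\lambda\rho$. By \emph{data} we mean a slit surface and a polygon on it, in a
fixed small neighborhood of the given ones, subject to three requirements. The
pattern of clusters and strips is unchanged. The critical points are still
vertices. The numbers $r_i=\lambda\dist(y_i,y_{i+1})$ satisfy
$|r_i-R|\le m\sqrt R$.

\begin{lem}\label{glue}
For large $\lambda$ there are a connected, complete, properly embedded surface
$\Sigma\subset\HR$ and real numbers $a_1,\dots,a_m$, depending continuously on
the data, with the following properties.
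\begin{itemize}
\item[(1)] $\Sigma$ has the genus $g$ of $Y$. It has one end for each pole and
one for each neck, $k$ in all, and each end is asymptotic to a vertical plane.
\item[(2)] If $a_2=\dots=a_m=0$, then $\Sigma$ is minimal and has total curvature
$-4\pi(g+k-1)$.
\item[(3)] $a_i>0$ if $r_i-r_{i-1}=-\sqrt R$, and $a_i<0$ if
$r_i-r_{i-1}=\sqrt R$.
\item[(4)] Mark some of the necks in $Y$, and the corresponding ends in the
conformal compactification of $\Sigma$. The Teichm\"uller distance between these
two marked surfaces tends to $0$ as $\lambda\to\infty$, uniformly in the data.
\end{itemize}
\end{lem}

\begin{proof}
We replace $w$ by $\lambda w$ and keep the notation $w=x+it$. All constants are
independent of $\lambda$ and of the data. We may assume that $0.99R<r_i<1.01R$.

\smallskip
\emph{Step 1. The base surface.} Let $v_1,\dots,v_q$ be the critical points of a
cluster on the line $x=x_0$, at heights $t_1<\dots<t_q$. Match the four adjacent
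strips with the four half-planes of $S_*$, as they are arranged around $v_1$.
Choose an orientation preserving isometry $G$ of $\HH$, and in each of these
strips put
\[
\varphi_j(x,t)=G\varphi_*\big(x-x_0,(-1)^{j-1}(t-t_j)\big).
\]
The map $\varphi_j$ is smooth near $v_j$, because the pairing switches at each
critical point. The dual graph is a tree. So we can choose the isometries $G$ one
after another in such a way that the two lower sides belonging to the two ends of
any strip are the same parametrized geodesic $\gamma(x)$. This geodesic is then
the same for all strips of a sheet.

Define $\varphi:S\to\HH$ as follows. In the box $|x-x_0|\le10R$,
$|t-t_j|\le10R$ about $v_j$, let $\varphi=\varphi_j$. In the rest of the column
$|x-x_0|\le10R$, let $\varphi$ be the parametrized upper side if
$t_j<t<t_{j+1}$ with $j$ odd. Everywhere else let $\varphi=\gamma(x)$. By
\eqref{side} these maps differ by $O(e^{-5R})$ along the borders, and we
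interpolate between them over unit distance. If there is no cluster, we simply
take $\varphi=\gamma(x)$ for a geodesic $\gamma$.

The immersed surface $B=(\varphi,t)$ has mean curvature $O(e^{-5R})$, and outside
a compact set it is a union of vertical planes. Near a critical point $v$ it is a
Scherk graph with $\nu=\sigma(v)\tanh\omega$. At distance $r\ge1$ from the
critical points, the frame of $\varphi$ with $e_1$ along $\varphi_x$ satisfies
\eqref{frame} with $\omega=0$, up to errors $O(e^{-r}+e^{-5R})$. The metric, the
second fundamental form and the function $\nu$ of $B$ differ from those of a
vertical plane by the same amount.

\smallskip
\emph{Step 2. The catenoids.} Let $y_i$ be a neck. The disk of radius $0.99R$
about $y_i$ is Euclidean. Let $\Pi_i$ be the vertical plane through the image of
$y_i$ which contains the horizontal tangent of $B$ there. Parametrize $\Pi_i$
isometrically by $(x,t)$, in agreement with $B$ at $y_i$. At distance $r$ from
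$y_i$ the error in the frame equations is $O(e^{r-0.99R})$, and an error made at
distance $r'$ grows by at most a factor $Ce^{r-r'}$. So for $r\le0.4R$ the
parametrizations of $B$ and $\Pi_i$ differ by
\begin{equation}\label{close}
O\big((1+r)e^{r-0.99R}\big).
\end{equation}

Place a copy $K_i$ of $K$ so that one end is the normal graph over $\Pi_i$ of
$u_i=\varepsilon_iu$, with polar coordinates centered at $y_i$. Let $\chi_i$ be a
cutoff function equal to $1$ for $r\le0.6R$ and to $0$ for $r\ge0.6R+1$. Put
$U=\sum\chi_iu_i$, the sum being over the necks.

We define a surface $M$. Outside the disks of radius $0.35R+1$ about the necks it
is the normal graph of $U$ over $B$. The disk of radius $0.35R$ about a neck
$y_i$ is replaced by the corresponding part of $K_i$, which contains the second
end of $K_i$. On the annuli in between we interpolate. Finally we cut off the
second end of each $K_i$ to its asymptotic plane at radius $0.6R$.

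The interpolation produces mean curvature $O(Re^{-0.64R})$ by \eqref{close}, and
the cutoffs produce $O(e^{-0.6R})$. Where $M$ is a graph over $B$, we have
$U^2=O(e^{-0.7R})$ and $(\Delta-1)u_i=O(e^{-0.7R})$, and the Jacobi operator of
$B$ applied to $u_i$ differs from $(\Delta-1)u_i$ by $O(e^{-0.99R})$. Hence
\begin{equation}\label{HM}
\|H_M\|_{C^{0,\alpha}}=O(e^{-0.6R}).
\end{equation}
The surface $M$ has uniformly bounded geometry. Near each $y_i$ it coincides with
a Scherk graph or with $K_i$, and outside a compact set it consists of $k$
vertical planar ends.

\smallskip
\emph{Step 3. The equation modulo vertical translations.} On each of the two
models fix a smooth compactly supported function $\zeta$ with $\int\zeta\nu=1$.
Let $\zeta_i$ be its copy on $M$ near $y_i$, with the sign chosen so that
$\int\zeta_i\nu=1$. We claim that for every $h\in C^{0,\alpha}(M)$ the problem
\[
L\psi=h+\sum a_i\zeta_i,\qquad\int\psi\,\zeta_i=0\quad(1\le i\le m)
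\]
has a unique solution $(\psi,a)\in C^{2,\alpha}(M)\times\R^m$, and that
$\|\psi\|_{C^{2,\alpha}}+|a|\le C\|h\|_{C^{0,\alpha}}$.

The operator $L$ differs from the isomorphism $\Delta-1$ by a compactly supported
potential, so the problem is Fredholm of index zero. By Schauder estimates it
suffices to exclude a sequence with $\lambda\to\infty$, $h\to0$ and
$\sup|\psi|+|a|=1$. Around $y_i$ a subsequence converges to a bounded solution of
$L\psi=a_i\zeta_i$ on the model. Integration against $\nu$ gives $a_i=0$ in the
limit. Then the limit of $\psi$ vanishes, by Lemma \ref{ker} and the
orthogonality condition. Around points which move away from all the $y_i$, the
surface converges to a vertical plane, on which $\Delta\psi=\psi$ has no nonzero
bounded solution. This is a contradiction, and the claim follows.

By \eqref{HM} and the contraction principle there is a unique small $(\psi,a)$,
with $\int\psi\zeta_i=0$, such that the normal graph $\Sigma$ of $\psi$ over $M$
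satisfies
\begin{equation}\label{HS}
H_\Sigma=\sum a_i\zeta_i,\qquad \|\psi\|_{C^{2,\alpha}}+|a|=O(e^{-0.6R}).
\end{equation}
The construction of $M$ can be made smooth in the data, and nearby surfaces $M$
can be identified by diffeomorphisms which are isometries outside a compact set.
Therefore $\Sigma$, its conformal class and the $a_i$ depend continuously on the
data.

On each end $\psi$ is a bounded solution of a linear equation with coefficients
close to those of $\Delta-1$, so it decays exponentially. Thus $\Sigma$ is
complete and proper, it satisfies (1), and its ends have zero flux. Integrating
$\Delta t=H\nu$ over $\Sigma$ gives $\sum(1+o(1))a_i=0$. Hence
$a_2=\dots=a_m=0$ implies $a_1=0$. The Gauss--Bonnet formula gives the total
curvature $2\pi(2-2g-k)-2\pi k$. This proves (2).

\smallskip
\emph{Step 4. The forces.} Let $C_i$ be the circle of radius $R/2$ about $y_i$ in
$S$, with outer normal $n$. By \eqref{HS} the flux of $\Sigma$ through $C_i$ is
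$(1+o(1))a_i$. Every vertex is at distance at least $0.49R$ from $C_i$, and near
$C_i$ the surface $\Sigma$ is the normal graph over $B$ of a function
$V=U+O(e^{-0.6R})$.

Let $\Phi(V)$ be the flux of such a graph through $C_i$, and expand it in powers
of $V$. The linear term is found by varying $\int H\nu$ and using Green's
formula. The quadratic term differs from \eqref{Q} by $O(e^{-0.49R}V^2)$. In the
rest of this step $\nu$ refers to $B$. Since $V$ and $\nu$ are $O(e^{-0.49R})$ on
$C_i$,
\begin{equation}\label{Phi}
\Phi(V)=\Phi(0)+\oint_{C_i}(\nu\,\partial_nV-V\partial_n\nu)
+\oint_{C_i}\Q(V,V)+O(Re^{-1.47R}).
\end{equation}
Call a term \emph{negligible} if it is $O(R^2e^{-1.09R})$. Replacing $V$ by $U$
in \eqref{Phi} is a negligible change. By (P1), the only $u_j$ with $j\ne i$ that
contribute to $U$ on or inside $C_i$ are $u_{i-1}$ and $u_{i+1}$.

Suppose that $y_i$ is a critical point. Then $\Phi(0)=0$, because $B$ is minimal
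inside $C_i$. The term $\oint\Q(U,U)$ is negligible by \eqref{divQ}, because
$U=O(e^{-0.49R})$ and $(\Delta-1)U=O(e^{-0.6R})$ inside $C_i$.

Suppose that $y_i$ is a neck, and write $U=u_i+U'$ near $C_i$. Inside $C_i$ the
graph of $U'$ over $B$ is a disk, with mean curvature $O(e^{-0.6R})$ and with
vertical normal component $O(e^{-0.49R})$. So $\Phi(U')$ is negligible. The term
$\oint\Q(u_i,u_i)$ is negligible because $K_i$ has zero flux. By (P1), the term
$\oint(\nu\,\partial_nu_i-u_i\partial_n\nu)$ is negligible unless $y_{i-1}$ or
$y_{i+1}$ is a critical point.

In both cases the flux equals $I_{i,i+1}+I_{i,i-1}$ up to a negligible term,
where $I_{ij}$ is the integral over $C_i$ of
\[
\begin{cases}
\nu\,\partial_n(\chi_ju_j)-\chi_ju_j\,\partial_n\nu
 &\text{if $y_i$ is a critical point},\\
\nu\,\partial_nu_i-u_i\,\partial_n\nu&\text{if $y_j$ is a critical point},\\
2\Q(u_i,\chi_ju_j)&\text{if both are necks}.
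\end{cases}
\]
Let $r$ be the length of the side $y_iy_j$. At the point of $C_i$ at arclength
$\ell$ from this side, the sum of the distances to $y_i$ and $y_j$ is at least
$r+c\ell^2/R$. So the part of $C_i$ with $|\ell|>R^{2/3}$ contributes
$O(Re^{-r-cR^{1/3}})$. On the remaining arc $\chi_j=1$, and we use \eqref{om} and
\eqref{du}. The function centered at $y_i$ has logarithmic gradient $-n+o(1)$,
and the one centered at $y_j$ has logarithmic gradient $n+o(1)$. The three
integrands are therefore $1+o(1)$ times
\[
2\nu u_j,\qquad -2\nu u_i,\qquad 2n_tu_iu_j ,
\]
respectively. In the last case $n_t$ is bounded away from zero by (P3). It
follows that $|I_{ij}|$ is comparable to $R^{-1/2}e^{-r}$. It also follows that
$I_{i,i+1}$ has the sign of $\varepsilon_i\varepsilon_{i+1}\delta_i$, and that
$I_{i,i-1}$ has the sign of $-\varepsilon_{i-1}\varepsilon_i\delta_{i-1}$. By
(P4),
\[
(1+o(1))\,a_i=R^{-1/2}\big(b_i^+e^{-r_i}-b_i^-e^{-r_{i-1}}\big)
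+O(R^2e^{-1.09R}),
\]
where $b_i^\pm$ lie between two positive constants. This proves (3).

\smallskip
\emph{Step 5. Embeddedness.} Enlarge the dual tree as follows. For each neck,
insert a vertex at its $x$-coordinate, and attach to it two infinite edges for
the second end of the catenoid. In the resulting tree $\mathcal T$ every vertex
has valence four, and by (P3) every edge has length at least $c\lambda$. The
coordinate $x$ defines a projection $\pi:\Sigma\to\mathcal T$, where a fixed
compact core of each catenoid is sent to its vertex.

An ideal quadrilateral is associated with each vertex. It is that of the Scherk
graphs of the cluster, or the one spanned by the two asymptotic geodesics of
$K_i$. Its four ideal vertices correspond to the four edges. Define
$\iota:\mathcal T\to\HH$ by sending each vertex to the center of its
quadrilateral and each edge to a geodesic segment or ray.

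Over an edge, and at all heights, the horizontal projection of $\Sigma$ stays
within bounded distance of one geodesic parametrized by $x$. For an infinite edge
we choose the ray asymptotic to this geodesic. By \eqref{side}, the direction of
each edge at a center tends, as $\lambda\to\infty$, to the direction of the
corresponding ideal vertex. So the angles between the edges are bounded below,
while their lengths tend to infinity and their number is fixed. The hyperbolic
law of cosines then shows that $\iota$ changes distances by at most an additive
constant. Moreover the horizontal projection of $p\in\Sigma$ is within bounded
distance of $\iota\pi(p)$.

Suppose that for a sequence $\lambda\to\infty$ two different points $p,p'$ of
$\Sigma$ have the same position in $\HR$. They have the same height, and $\pi(p)$
and $\pi(p')$ are at bounded distance. Consider the part of $\Sigma$ which lies
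over a bounded neighborhood of $\pi(p)$, in a bounded range of heights about $p$.
After passing to a subsequence and applying isometries, it converges in $C^2$,
with multiplicity one, to a part of one of the following surfaces:
\begin{itemize}
\item one vertical plane, if $\pi(p)$ moves away from the vertices;
\item a Scherk graph, or the planes over two opposite sides of its quadrilateral,
if $\pi(p)$ stays near a cluster;
\item the catenoid, or its two asymptotic planes, if $\pi(p)$ stays near the
vertex of a neck.
\end{itemize}
All of these are embedded, which is a contradiction.

\smallskip
\emph{Step 6. The conformal type.} Remove from $S$ the disks of radius
$\sqrt\lambda$ about the necks. The natural map from the remainder to $\Sigma$
has dilatation $1+o(1)$, so it extends over the poles. The complement of its
image in the compactification of $\Sigma$ consists of one disk for each neck,
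containing the corresponding end. Before rescaling, the removed disks have radius
$\lambda^{-1/2}$. So (4) follows from Lemma \ref{disk}.
\end{proof}

The simplest slit surface is the plane, and it already gives new examples.

\begin{thm}\label{asym}
For each integer $k\ge4$ there is a complete properly embedded minimal surface in
$\HR$ of genus zero, with $k$ ends asymptotic to vertical planes and total
curvature $-4\pi(k-1)$, which is preserved by no isometry of $\HR$ other than the
identity.
\end{thm}

\begin{proof}
Take $S=\mathbb C$ and $m=k-1$. We need a convex equilateral $m$-gon satisfying
(P1) and (P3) with an even number of descending sides. The rule
$\varepsilon_{i+1}=\varepsilon_i\delta_i$ then defines signs satisfying (P4).

If $m$ is odd, take a generically rotated regular $m$-gon, traversed in the
appropriate direction. If $m\equiv0\pmod4$, a generically rotated regular $m$-gon
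has $m/2$ descending sides. If $m\equiv2\pmod4$, start with a regular $m$-gon
having two horizontal sides. Tilt both slightly so that they ascend, and close
the polygon by turning two other nonparallel sides. This leaves $m/2-1$
descending sides, and a small generic rotation gives (P3).

The side lengths of a convex polygon can be varied independently. Put $r_1=R$,
and use $s_i=r_i-r_{i-1}\in[-\sqrt R,\sqrt R]$, $2\le i\le m$, as parameters. By
Lemma \ref{glue}(3) and the Poincar\'e--Miranda theorem, $a_2=\dots=a_m=0$ for
some choice of them. We obtain an embedded minimal surface $\Sigma$ with the
required topology and total curvature.

Let $\lambda$ be large. A symmetry of $\Sigma$ preserves the plane $B$, since
this is the only asymptotic plane at bounded distance from all the others. It
acts on $B$ by $(x,t)\mapsto(\pm x+a,\pm t+b)$. It permutes the catenoidal
regions, and it preserves or exchanges the two sides of $B$. If its linear part
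were nontrivial for a sequence $\lambda\to\infty$, we would obtain a symmetry of
the polygon, with that linear part, preserving the products
$\varepsilon_i\varepsilon_{i+1}$. The linear part $(x,-t)$ is excluded by (P3).
The linear parts $(-x,t)$ and $(-x,-t)$ change the sign of $\delta_i$, so they
are excluded by (P4). Hence the symmetry acts on $B$ by a translation. This
translation is trivial because it permutes finitely many catenoidal regions.
Finally, the reflection in $B$ is not a symmetry, since each catenoid lies on
only one side of $B$.
\end{proof}

\section{Complete embedded minimal surfaces on every compact Riemann surface}

\begin{thm}\label{main}
Let $X$ be a compact Riemann surface of genus $g\ge0$ and let $E\subset X$ be
finite. For every sufficiently large integer $k$ there are a set $P$ of $k$
points, with $E\subset P\subset X$, and a complete properly embedded minimal
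surface $\Sigma\subset\HR$ such that:
\begin{itemize}
\item[(1)] $\Sigma$ has finite total curvature $-4\pi(g+k-1)$;
\item[(2)] $\Sigma$ is conformal to $X\setminus P$;
\item[(3)] every end of $\Sigma$ is asymptotic to a vertical plane.
\end{itemize}
\end{thm}

We may enlarge $E$, so we assume that it has at least three points. Fix
$p\in X\setminus E$. We first construct a function whose clusters carry the
topology of $X$.

\begin{lem}\label{runge}
For every sufficiently large $d$ there is a meromorphic function $f$ on $X$, with
a pole of order $d$ at $p$ and no other pole, having the following properties.
Its critical points are simple. Every cluster covers its line twice. Exactly $g$
clusters contain three critical points, and the others contain one. The values of
$\rea f$ on the clusters and at the points of $E$ are pairwise different.
\end{lem}

\begin{proof}
For $j=1,\dots,g$ consider the double cover of the $w$-plane branched at $j+i$,
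$j+2i$ and $j+3i$. Let $\Gamma_j$ be the preimage of the segment from $j+i$ to
$j+3i$. It is a figure eight with three vertices and four edges, and a
neighborhood of it is a torus with a hole. Embed these $g$ neighborhoods
disjointly in $X\setminus(E\cup\{p\})$, preserving orientation. After an isotopy
the embeddings are conformal near the vertices and have complex linear
differential along the edges. Then $w$ becomes a smooth function $f_0$ near
$\Gamma=\bigcup\Gamma_j\subset X$. The form $\bar\partial f_0$ vanishes on
$\Gamma$ and near the vertices, and $X\setminus\Gamma$ is connected.

Let $W_\eta$ be the union of the $\eta$-neighborhood of $\Gamma$ with fixed small
disks about the vertices. On $W_\eta$ the form $\bar\partial f_0$ is $O(\eta)$
and is supported on a set of area $O(\eta)$. So its $L^4$ norm is
$O(\eta^{5/4})$. Extend it by zero and solve the $\bar\partial$ equation on a
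fixed neighborhood of $\Gamma$. This gives $h=O(\eta^{5/4})$ such that $f_0-h$ is
holomorphic on $W_\eta$.

Shrink the fixed disks slightly. By Runge's theorem on compact Riemann surfaces
\cite{ro}, there is a meromorphic function $f$, with its only pole at $p$, such
that $f-f_0=O(\eta^{5/4})$ on $W_{\eta/2}$. After a correction of the same size
we may assume that
\begin{equation}\label{jets}
f(v)=f_0(v),\qquad df(v)=0\qquad\text{at the $3g$ vertices }v .
\end{equation}
At a point of an edge, $f_0$ agrees with a complex affine function up to
$O(\eta^2)$ on a disk of radius $\eta$. Cauchy's estimates therefore give
$df-df_0=O(\eta^{1/4})$ on $W_{\eta/4}$. On the disks about the vertices $f$
converges smoothly to $f_0$.

Fix a small $\eta$. Near each vertex of $\Gamma_j$ the set $\{\rea f=j\}$ is a
cross. Away from the vertices it meets each normal segment of $\Gamma_j$ in
$W_{\eta/4}$ exactly once, transversally, because $\eta^{5/4}\ll\eta$. Hence it
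contains a figure eight with the same vertices as $\Gamma_j$, whose edges are
mapped by $f$ bijectively onto vertical segments. This property persists under
small changes of $f$ which preserve \eqref{jets}.

Now consider the affine space of functions which have a pole of order at most $d$
at $p$, have no other pole, and satisfy \eqref{jets}. If $g=0$ the argument
starts here. For large $d$, the Riemann--Roch theorem allows us to prescribe in
this space the $2$-jets at any two points other than $p$ and the vertices. By
Sard's theorem we can perturb $f$ so that the pole has order exactly $d$ and all
the other critical points are simple. We can also arrange that the values of
$\rea f$ at these critical points and at the points of $E$ differ from each other
and from $1,\dots,g$. Then each of these critical points is alone in its cluster.
The cluster of a figure eight is obtained by adding two downward rays at its
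lowest vertex and two upward rays at its highest vertex. So every cluster covers
its line twice.
\end{proof}

Let $\tau_0$ be the class of $(X,E)$ in its Teichm\"uller space.

\begin{lem}\label{family}
There is a smooth family of slit surfaces $(Y_\tau,w_\tau)$, with a fixed pattern
of clusters and strips and with marked points $E_\tau$, defined for $\tau$ near
$\tau_0$, such that $(Y_\tau,E_\tau)$ represents $\tau$. The marked points are
not poles, and the values of $x$ at the marked points and on the clusters are
pairwise different.
\end{lem}

\begin{proof}
Take $f$ from Lemma \ref{runge} with $d>8g+1$. Over a small coordinate ball about
$\tau_0$, extend $p$ and the $3g$ vertices $v$ to holomorphic sections of the
universal curve $X_\tau$. Since
$H^1\big(X_\tau,\mathcal O(dp-2\sum v)\big)=0$, the function $f$ extends to a
holomorphic family $f_\tau$ with the same polar order, and with the same critical
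values at the points $v$. If the ball is small, all the $f_\tau$ have the
properties in Lemma \ref{runge}.

The function $f_\tau$ has $d+2g-1$ critical points, hence $d-1$ clusters. Each
cluster is adjacent to four strips, and $2d$ of the strips are half-planes. So
there are $d-2$ strips of finite width. The dual graph is connected, and
therefore it is a tree.

Let $T$ be large. If $c$ is the highest critical value of a cluster, cut its two
upward rays from the value $c+iT$ to infinity and reglue them crosswise. Do this
for every cluster. The strips and the dual graph are unchanged, and each cluster
gains one critical point. After compactification we obtain a slit surface
$Y^T_\tau$ of degree $d$ with $2d+2g-2$ critical points. By the Riemann--Hurwitz
formula its genus is $g$.

The regluing takes place in the disk $\{|f_\tau|\ge T/2\}$ about $p$. As the
genus is unchanged, this disk is replaced by another disk. Let $\mu_T(\tau)$ be
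the class of $Y^T_\tau$, with the marked points inherited from $X_\tau$. By Lemma
\ref{disk}, $\mu_T$ converges uniformly to the identity as $T\to\infty$.

The branch values of $Y^T_\tau$ over the sphere, and the values at the marked
points, are holomorphic in $\tau$. Hence $\mu_T$ is holomorphic, and the
convergence holds with derivatives on a smaller ball. So for large $T$ the map
$\mu_T$ sends some open subset of the ball biholomorphically onto a neighborhood
of $\tau_0$. We fix such a $T$ and reparametrize the family by $\mu_T^{-1}$.
\end{proof}

Let $S$ be the flat surface of $Y_{\tau_0}$. We call its critical points and its
marked points \emph{anchors}.

\begin{lem}\label{poly}
For every sufficiently large $m$ there is a balanced polygon in $S$ with $m$
vertices, among them all the anchors, such that no chain of sides between two
consecutive anchors is straight.
\end{lem}

\begin{proof}
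Choose a smooth simple closed curve through the anchors which is geodesic near
each anchor. Choose it so that each arc between consecutive anchors contains a
horizontal segment and a curved part. Let $\ell_j$ be the lengths of these arcs,
let $\ell=\sum\ell_j$, and put $\rho=\ell/m$. Choose integers
$m_j=\ell_j/\rho+O(1)$ with sum $m$.

Starting at an anchor, make $m_j$ steps of chord length $\rho$ along the $j$th
arc. The arclength covered is $\ell_j+O(1/m)$. A deformation of the curved part,
of size $O(1/m)$, changes the length of the arc by any prescribed amount of this
order. By the intermediate value theorem we can therefore make the last step end
at the next anchor. For large $m$ the resulting polygon satisfies (P1), and
$\rho$ is as small as required. Each chain contains horizontal sides, and also
sides in many different directions.

In a chain we can perturb the directions of all sides but two nonparallel ones
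arbitrarily, and then restore the endpoint by turning these two. We use this to
make the sides of the chain pairwise nonparallel, and neither horizontal nor
vertical. One horizontal side joining two necks can be tilted either up or down.
So we may also prescribe the product of the $\delta_i$ along each chain. Put
$\varepsilon_i=\sigma$ at the critical points and $\varepsilon_i=1$ at the marked
points. Make the product of the $\delta_i$ along each chain equal to the product
of the signs at its two ends. Then (P4) determines the remaining signs
consistently.

Finally, two consecutive vertices which are not anchors can be moved as a
four-bar linkage while all the other vertices stay fixed. This changes their
$x$-coordinates, since no side is horizontal. Finitely many small moves of this
kind give (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the family of Lemma \ref{family} and the polygon of Lemma \ref{poly}. For a
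chain which is not straight, the side lengths are independent functions of the
interior vertices. So the polygon can be deformed smoothly with $\tau$, keeping
the anchors as vertices, and with all its side lengths prescribed freely near
$\rho$.

Let $I$ be a small closed cube centered at $\tau_0$, in local coordinates on
Teichm\"uller space. Put $r_1=R$ and $s_i=r_i-r_{i-1}$ for $2\le i\le m$. For
large $\lambda$, every
\[
(\tau,s)\in I\times[-\sqrt R,\sqrt R\,]^{m-1}
\]
defines data for Lemma \ref{glue}, and hence an embedded surface $\Sigma$. Let
$\mu(\tau,s)$ be the class of its compactification, marked at the ends which
correspond to $E_\tau$. By Lemma \ref{glue}(4), $\mu(\tau,s)=\tau+o(1)$
uniformly. Together with Lemma \ref{glue}(3), this shows that each component of
the continuous map
\[
(\tau,s)\longmapsto\big(\mu(\tau,s)-\tau_0,\ a_2,\dots,a_m\big)
\]
has opposite signs on the corresponding pair of opposite faces. By the
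Poincar\'e--Miranda theorem the map has a zero.

At this zero $\Sigma$ is minimal. Its compactification is conformal to $X$, by a
map which sends the marked ends to $E$. Let $P$ be the image of the set of all
ends. There are $d$ poles and $m-(2d+2g-2)$ necks, so $P$ has $k=m-d-2g+2$
points. Since $m$ is any sufficiently large integer, so is $k$. Properties (1)
and (3) follow from Lemma \ref{glue}.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(1)] A reflection in a horizontal plane induces an anticonformal involution
of $X$. For $g\ge1$ a generic $X$ has no such involution, and then $\Sigma$ has
no horizontal plane of symmetry. For $g\ge3$ a generic $X$ has no nontrivial
conformal or anticonformal automorphism, and then $\Sigma$ has no symmetry at
all. There is no conflict with \cite{hmr}: condition (P4) places catenoids on
both sides of the base surface, so that some of the asymptotic planes are nested.
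\item[(2)] One cannot take $P=E$ in general. By \cite{hnst}, a complete minimal
surface of finite total curvature with two ends, both vertical planar, is a
horizontal catenoid and so has genus zero.
\item[(3)] The lower bound on $k$ given by our proof depends on $X$ and $E$. We
do not know whether it can be made to depend only on $g$ and the number of points
of $E$, nor whether $P=E$ is always possible when $X$ is the sphere and $E$ is
nonempty.
\end{itemize}
\end{rem}

\end{document}
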